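\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\SHe}{\mathcal{SH}_{\op{ext}}}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Hh}{\mathscr H}
\newcommand{\Ks}{\mathcal K}
\newcommand{\Kb}{\overline{K}}
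\newcommand{\Kbs}{\overline{\mathcal K}}
\newcommand{\A}{\mathbf A}
\newcommand{\PP}{\mathbf P}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\Sp}{\op{Spec}}
\newcommand{\Tot}{\op{Tot}}
\newcommand{\fib}{\op{fib}}
\newcommand{\Res}{\op{Res}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bb}{\bullet}

\title{An Exact Descent Criterion for\\ Motivic Homotopy Theory of Algebraic Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chowdhury extended the stable motivic homotopy category and its six operations to algebraic stacks by descent along morphisms with Nisnevich-local sections. We determine the largest class of covers that can be used. A smooth atlas computes the stable motivic homotopy category of a stack if and only if each of its fibres over a field has a zero-cycle of degree one. Over a locally finite-dimensional stack, a quasi-compact and quasi-separated morphism is of universal descent if and only if it has approximate zero-cycles of degree one over all complete valuation rings of rank at most one. The results hold with integral coefficients and in all characteristics, including mixed characteristic. The dimension hypothesis cannot be removed, even for finitely presented morphisms.
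\end{abstract}

\tableofcontents

\section{Introduction}

The stable motivic homotopy category $\SH$ of Morel and Voevodsky is a sheaf on schemes for the Nisnevich topology, but not for the \'etale topology. This is the main difficulty in carrying it over to algebraic stacks. Given an atlas $x:X\to\X$, one would like to have
\begin{equation}\label{cech}
\SHe(\X)\cong\lim\big(\SH(X)\rightrightarrows\SH(X\times_\X X)\ \cdots\big),
\end{equation}
but the right side depends on $x$.

Chowdhury solves this problem by using only atlases with Nisnevich-local sections. His main theorem (\cite[Theorem 4.5.1]{Cho}) constructs $\SHe$ on the stacks which have such an atlas. It provides exceptional functors for representable separated morphisms of finite type, and it asserts descent along morphisms with Nisnevich-local sections. The restrictions on the stacks and on the exceptional functors have since been lifted. Every algebraic stack has an atlas of the required kind, by Deshmukh--Hall \cite{DH} and Chowdhury--D'Angelo \cite{CD}. Exceptional functors for non-representable morphisms are constructed in \cite{CD} and by Khan \cite{Kha25}.

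This paper concerns the remaining restriction, the one on the covers. Several further descent results are known. The functor $\SH$ satisfies cdh descent (\cite{Cis}, \cite{Hoy17}) and Milnor excision (\cite{EHIK2}). Finitary cdh sheaves of coconnective spectra with Milnor excision satisfy cdarc descent (\cite{EHIK1}). Kelly proves $\ell$dh descent for $H\ZZ_{(\ell)}$-modules away from the characteristic (\cite{Kel}), and Khan proves h-descent results for \'etale motivic spectra (\cite{Kha26}). Conservativity along extensions of coprime degrees appears in \cite[Appendix B]{EHKSY}. These results give sufficient conditions. We give a condition which is both necessary and sufficient.

By a valued field we mean a field $K$ with a non-archimedean absolute value, possibly trivial. Its valuation ring is $\Oo_K$.

\begin{definition}\label{maindef}
A \emph{test} for an $\Oo_K$-algebra $B$ consists of elements $b_1,\dots,b_r\in B$, finitely many polynomials $Q_j\in\Oo_K[x_1,\dots,x_r]$ with $Q_j(b)=0$, and a real number $\ep>0$. A \emph{solution} in a valued extension $L$ of $K$ is a point $x\in L^r$ with
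\[ |x_i|<1+\ep\quad\text{and}\quad |Q_j(x)|<\ep\qquad\text{for all }i,j. \]
A ring map $A\to B$ has \emph{approximate index one} if the following holds for every complete valued field $K$, every map $A\to\Oo_K$ and every prime $\ell$: each test for $B\otimes_A\Oo_K$ has a solution in a finite extension of $K$ of degree prime to $\ell$.

A morphism $f:\X\to\Y$ is an \emph{index-one cover} if for every $\Sp A\to\Y$ there is a map $A\to B$ of approximate index one such that $\Sp B\to\Y$ lifts to $\X$.
\end{definition}

We say that $f$ is \emph{of descent} if $\SHe(\Y)$ is the limit of $\SHe$ over the \v Cech nerve of $f$. It is \emph{of universal descent} if this holds after every base change. Our main result is the following (the full statement is Theorem \ref{final}).

\begin{theorem}\label{introthm}
Let $f:\X\to\Y$ be a morphism of algebraic stacks.
\begin{enumerate}
\item Suppose that $f$ is quasi-compact and quasi-separated and that $\Y$ is locally finite-dimensional, for instance smoothly covered by Noetherian schemes of finite dimension. Then $f$ is of universal descent if and only if it is an index-one cover.
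\item Suppose that $f$ is smooth and let $\Y$ be arbitrary. Then $f$ is of descent if and only if, for every field $F$ and every $y\in\Y(F)$, the finite extensions of $F$ over which $y$ lifts to $\X$ have degrees with greatest common divisor one.
\end{enumerate}
\end{theorem}

Part (2) describes exactly the atlases for which \eqref{cech} holds. In part (1) no prime is inverted, and $f$ need not be flat or of finite type. Approximate solutions cannot be replaced by exact ones (Example \ref{examples}). The dimension hypothesis is not needed for the ``only if'' direction, and the ``if'' direction is false without it (Example \ref{counter}).

Over a field, Asok and Haesemeyer \cite{AH} had already related zero-cycles of degree one on smooth proper varieties to stable motivic homotopy theory. Our proof of sufficiency follows the valuation-theoretic method of Bhatt--Mathew \cite{BM} and of \cite{EHIK1}, combined with the transfers of Elmanto--Khan \cite{EK}. For necessity one has to produce a motivic spectrum which detects the absence of approximate zero-cycles, also when $\ell$ is the residue characteristic. We build it from Milnor K-theory modulo norms, viewed as a sheaf on Berkovich spaces. No resolution of singularities or alterations are used. The idea of killing varieties without zero-cycles of degree prime to $\ell$ comes from Vishik's isotropic motives \cite{Vis}. Units modulo principal units play a similar role in Scholze's Berkovich motives \cite{Sch}. Describing a henselian valuation approximately by polynomial equations is a device going back to Prestel and Ziegler \cite{PZ}.

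The paper is organized as follows.
\begin{enumerate}
\item In Section 2, we collect the results that we use and give examples of index-one covers.
\item In Section 3, we prove descent along ring maps of approximate index one.
\item In Section 4, we construct the motivic spectrum which obstructs descent.
\item In Section 5, we prove the converse, treat smooth morphisms, show that the dimension hypothesis is needed, and assemble the main theorem.
\end{enumerate}

\section{Covers of approximate index one}

This section fixes the notation and records the known results on which the proofs depend.

\subsection{Recollections on $\SH$.}

For a prestack $\X$, that is, a functor from rings to spaces, put $\SHe(\X)=\lim_{\Sp A\to\X}\SH(A)$. By Nisnevich descent this agrees with $\SH$ on schemes and with the category of \cite{Cho} on algebraic stacks. Descent along $f:\X\to\Y$ means that $\SHe(\Y)\cong\SHe(R)$, where $R\subset\Y$ is the sieve generated by $f$.

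Sieves of universal descent satisfy the axioms of a Grothendieck topology (cf.\ \cite[Lemma 3.1.2]{LZ}). Thus a sieve containing one is again one, and the property can be checked on affine schemes over $\Y$. Moreover, a sieve is of universal descent if it becomes so on each affine member of a sieve of universal descent.

We abbreviate ``quasi-compact and quasi-separated'' to qcqs. For $E\in\SH(T)$ and $T'\to T$, let $\Gamma(T',E)$ be the mapping spectrum from $\one$ to the pullback of $E$. For a function $\pi$ on $T$, put
\[ \Gamma_\pi(T',E)=\fib\big(\Gamma(T',E)\to\Gamma(T'[1/\pi],E)\big). \]
This is also a mapping spectrum between objects pulled back from $T$. Hence $\Gamma_\pi(-,E)$ satisfies descent along every sieve of universal descent. We use the following facts.

\begin{enumerate}
\item[(F1)] For $T$ qcqs, the Tate twists of smooth affine $T$-schemes are compact generators of $\SH(T)$. The presheaf $\Gamma(-,E)$ on qcqs $T$-schemes is a cdh sheaf. It is \emph{finitary}: it takes cofiltered limits with affine transition maps to colimits. Localization, nil-invariance, proper base change and the projection formula hold. See \cite[Appendix C]{Hoy14} and \cite[Proposition 6.24]{Hoy17}.

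\item[(F2)] Let $W$ be a valuation ring, $\p$ a prime ideal, $T$ a qcqs $W$-scheme and $E\in\SH(T)$. Then
\[ \Gamma(T,E)\cong\Gamma(T_{W_\p},E)\times_{\Gamma(T_{\kappa(\p)},E)}\Gamma(T_{W/\p},E). \]
This follows from Milnor excision \cite{EHIK2} and nil-invariance. Indeed, $\p=\p W_\p$, so for a $W$-algebra $C$ the map $C\to C_\p\times_{C_\p/\p}C/\p$ is surjective with square-zero kernel.

\item[(F3)] The ring $\Lambda=\ZZ[u]/(u^2-1)$ acts on motivic spectra through $u=\langle-1\rangle$. Put $n_\epsilon=1+u+\dots+u^{n-1}$. If $g:\Sp L\to\Sp K$ is a simple field extension of degree $n$, then $n_\epsilon:\one\to\one$ factors through the unit $\one\to g_*\one$. If $g$ is a finite universal homeomorphism, then $g^*g_*\cong\op{id}$. See \cite[\S2.2]{EK}.

\item[(F4)] Let $Y$ be qcqs of valuative dimension $d<\infty$. (For Noetherian $Y$ this is the Krull dimension.) The cdh $\infty$-topos of $Y$ has homotopy dimension at most $d$, its Postnikov towers converge, and its points are the henselian valuation rings (\cite[\S2]{EHIK1}). Consider $d+1$ composable maps of finitary cdh sheaves of spectra, each zero on homotopy groups at all henselian valuation rings. By the descent spectral sequence, their composite is zero on homotopy groups at $Y$.

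\item[(F5)] Every algebraic stack $\X$ has a smooth atlas with Nisnevich-local sections which is a disjoint union of affine schemes (\cite{DH}, \cite[\S2.1]{CD}). If $\X$ is qcqs, countably many affine schemes suffice. Indeed, starting from an affine atlas $U$, the construction of \cite{CD} takes Nisnevich covers of the qcqs algebraic spaces $(U/\X)^n\times^{\mathfrak S_n}\op{GL}_n$ for $n\ge1$.
\end{enumerate}

\begin{definition}
A prestack $\Y$ is \emph{locally finite-dimensional} if every map $\Sp A\to\Y$ factors, Nisnevich-locally on $\Sp A$, through an affine scheme of finite valuative dimension.
\end{definition}

By (F5), this includes the algebraic stacks which are smoothly covered by Noetherian schemes of finite dimension. It also includes all limit-preserving prestacks over such a scheme.

\subsection{Approximate solutions.}

\begin{notation}
A field is \emph{$\ell$-special} if all its finite extensions have $\ell$-power degree. For a field $K$, let $K_\ell$ be the fixed field of an $\ell$-Sylow subgroup of its absolute Galois group, replaced by its perfect closure if $\ell\ne\op{char}K$. It is $\ell$-special, and it is a filtered union of finite extensions of degree prime to $\ell$.
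\end{notation}

\begin{remark}\label{special}
The completion of an $\ell$-special henselian valued field is $\ell$-special, since completion preserves its Galois group and preserves perfectness. Being a solution of a test is an open condition. Hence, if $A\to B$ has approximate index one and $K$ is henselian and $\ell$-special, then for every $A\to\Oo_K$ each test for $B\otimes_A\Oo_K$ has a solution in $K$ itself.
\end{remark}

If $B$ is finitely presented, it suffices to use the tests formed from one presentation, with $\ep$ arbitrary. This is seen by expressing the elements and relations of any other test in terms of that presentation. For a trivially valued $K$, the condition then says that $\Sp(B\otimes_AK)$ has a zero-cycle of degree one.

\begin{example}\label{examples}
\begin{enumerate}
\item A map $B\otimes_A\Oo_K\to\Oo_L$ solves every test. So affine cdarc covers have approximate index one. The same holds for $A\to A^\wedge_\pi\times A[1/\pi]$, and for products of finite free algebras whose ranks have greatest common divisor one.
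\item Let $n\ge2$, $A=\ZZ[\pi]$ and $B=A[x,v^{\pm1}]/(x^n-\pi v)$. Over $K=\mathbf C((\pi))$, a map $B\otimes_A\Oo_K\to\Oo_L$ exists only if $n$ divides $[L:K]$. Nevertheless $A\to B$ has approximate index one. If $|\pi|\in\{0,1\}$ there is an exact solution. Otherwise $|K_\ell^\times|$ is dense in $\mathbf R_{>0}$, and we choose $x\in K_\ell$ such that $v=x^n/\pi$ has absolute value close to $1$.
\item Let $K=\mathbf C((\pi))$. The map $\Oo_K\to\Oo_K[\sqrt\pi]\times K$ is faithfully flat and has a rational point in every fibre. It does not have approximate index one. Indeed, $|x^2-\pi|\ge|\pi|$ in every extension of odd degree, and $|\pi w-1|=1$ whenever $|w|<|\pi|^{-1}$.
\end{enumerate}
\end{example}

\section{Descent along covers of approximate index one}

In this section we prove the following theorem.

\begin{theorem}\label{suff}
Let $A$ have valuative dimension $d<\infty$ and let $A\to B$ have approximate index one. Then $X=\Sp B\to Y=\Sp A$ is of universal descent.
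\end{theorem}

All schemes in this section are qcqs $Y$-schemes, and products are taken over $Y$. The main step is a uniform bound on the convergence of the \v Cech tower. The bound allows us to commute totalizations with filtered colimits.

\subsection{Uniform convergence of the \v Cech tower.}

\begin{notation}
Let $X_\bb$ be the \v Cech nerve of $X\to Y$ and put $\D(T)=\Tot\SH(X_\bb\times T)$. Let $\Phi:\SH(T)\to\D(T)$ be the pullback functor and $\Psi$ its right adjoint. For $M\in\D(T)$, $T'\to T$ and $0\le m\le\infty$, put
\[ H_m(T',M)=\Tot_m\Gamma(X_\bb\times T',M). \]
An \emph{error tower} over $T$ is a tower $(G_m)_{m\ge0}$ of presheaves on $T$-schemes of one of the two forms
\begin{enumerate}
\item[(a)] $G_m=\fib\big(\Gamma(-,E)\to H_m(-,\Phi E)\big)$ with $E\in\SH(T)$;
\item[(b)] $G_m=\fib\big(H_{b+m}(-,M)\to H_{a+m}(-,M)\big)$ with $M\in\D(T)$ and $0\le a\le b<\infty$.
\end{enumerate}
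\end{notation}

Only finite limits occur here, so each $G_m$ is a finitary cdh sheaf satisfying the excision property (F2). For $C\in\SH(T)$, let $G^C$ be the tower obtained by tensoring $E$ or $M$ with $C$. It is exact in $C$. For a finite morphism $g:T_1\to T$ we have $G^{g_*\one}(T)=G(T_1)$.

For a prime $\ell$, let $(-)_\ell$ denote the localization which inverts the elements $n_\epsilon$ with $\ell\nmid n$. These localizations are jointly conservative on $\Lambda$-modules. To see this, consider a maximal ideal of $\Lambda$. If it contains $u-1$, it contains no $n_\epsilon$ with $n$ prime to its residue characteristic. If it contains $u+1$, it contains no $n_\epsilon$ with $n$ odd.

Fix $\ell$. Let $\nu(T)\le\infty$ be the least $e$ such that
\[ \pi_*G_{m+e}(T')_\ell\to\pi_*G_m(T')_\ell \]
is zero for all $T'\to T$, all error towers $G$ over $T'$ and all $m$. Clearly $\nu(T')\le\nu(T)$. We use repeatedly that bounds of this kind add up in a fibre sequence of towers.

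\begin{lemma}\label{nu}
\begin{enumerate}
\item If $T\to Y$ lifts to $X$, then $\nu(T)\le2$.
\item If $R'$ is a filtered colimit of $R$-algebras admitting retractions onto $R$, then $\nu(R)\le\nu(R')$.
\item If $\p$ is a prime ideal of a valuation ring $W$, then $\nu(W)\le2\max(\nu(W_\p),\nu(W/\p))$.
\item If $K$ is a field, then $\nu(K)\le\nu(K_\ell)$.
\item If $K$ is henselian and nontrivially valued with residue field $k$, then $\nu(\Oo_K)\le\nu(\Oo_{K_\ell})+\nu(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The augmented \v Cech nerve over $T$ is split, so $\Phi$ is an equivalence. The group $\pi_*H_m$ is the sum of $\pi_*\Gamma(-,E)$ and a term of filtration $m$, which dies in $H_{m-1}$. This gives the bound $1$ for towers of type (a). A tower of type (b) is the cofibre of a map between two reindexed towers of type (a).

(2) By finitarity, $\pi_*G_m(T')\to\pi_*G_m(T'_{R'})$ is a filtered colimit of split injections.

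(3) This follows from (F2) and the inequality $\nu(\kappa(\p))\le\nu(W_\p)$.

(4) Let $g:\Sp L\to\Sp K$ have degree prime to $\ell$. Apply (F3) along a tower of simple extensions. A product of elements $n_\epsilon$ with $\ell\nmid n$ then factors through $\one\to g_*\one$. Hence $\pi_*G_m(T')_\ell\to\pi_*G_m(T'_L)_\ell$ is injective. Now pass to the colimit over $L\subset K_\ell$.

(5) Let $j$ and $i$ be the inclusions of the generic and the closed point of $\Sp\Oo_K$. There is a fibre sequence $G^{j_!\one}\to G\to G^{i_*\one}$, whose third term is bounded by $\nu(k)$. The ring $\Oo_{K_\ell}$ is a filtered union of finite $\Oo_K$-algebras $R$ whose generic fibres are fields of degree prime to $\ell$. For $g:\Sp R\to\Sp\Oo_K$ we have $j_!\one\otimes g_*\one=j_!g_{K*}\one$. As in (4), it follows that $\pi_*G_m^{j_!\one}(T')_\ell$ injects into the corresponding group over $\Oo_{K_\ell}$.
\end{proof}

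\begin{proposition}\label{uniform}
Put $e=12(d+1)$. For every $T$, every error tower $G$ over $T$ and every $m$, the map $\pi_*G_{m+e}(T)\to\pi_*G_m(T)$ is zero.
\end{proposition}

\begin{proof}
Fix $\ell$, a henselian valued field $K$ with residue field $k$, and a map $A\to\Oo_K$. Put $V=\Oo_{K_\ell}$. The tests for $B\otimes_AV$ form a directed set, if we enlarge the sets of elements and relations and decrease $\ep$. Choose an ultrafilter containing all final segments. Let $W\subset K^*$ be the corresponding ultrapowers of $V\subset K_\ell$. A finitely presented $V$-algebra which maps to $W$ also maps to $V$. So Lemma \ref{nu}(2) gives $\nu(V)\le\nu(W)$.

For $x\in K^*$, let $\|x\|\in[0,\infty]$ be the limit of the absolute values along the ultrafilter. Then $\q=\{\|x\|=0\}$ and $\p=\{\|x\|<1\}$ are prime ideals of $W$, and $W_\p=\{\|x\|\le1\}$. By Remark \ref{special}, we can choose a solution in $K_\ell$ of each test. These choices assign an element of $W_\p$ to each element of $B\otimes_AV$, and every polynomial relation is respected modulo $\q$. We obtain a $V$-algebra map
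\begin{equation}\label{ultra}
B\otimes_AV\to W_\p/\q .
\end{equation}

\textbf{Fields.} If the absolute value is trivial, then $W_\p/\q=W=K^*$. By Lemma \ref{nu}(1) and (4), every field over $A$ satisfies $\nu\le2$.

\textbf{Rank one.} If it is nontrivial, then $W_\q$ is a $K$-algebra and $W/\p$ is a $k$-algebra. So $\nu\le2$ for both, and also for $W_\p/\q$ by \eqref{ultra}. Two applications of Lemma \ref{nu}(3) give $\nu(W)\le8$. Part (5) then gives $\nu(\Oo_K)\le10$.

\textbf{Finite rank.} Let $R$ be a henselian valuation ring over $A$ with prime ideals $0=\p_0\subset\dots\subset\p_r$, where $r\ge1$. The rings $R_i=(R/\p_{i-1})_{\p_i}$ are henselian of rank one. By (F2) and induction, for $T'$ over $R$ there is a fibre sequence
\[ G(T')\to\prod_{1\le i\le r}G(T'_{R_i})\to\prod_{0<i<r}G(T'_{\kappa(\p_i)}). \]
Hence $\nu(R)\le12$. This bound does not depend on $\ell$, so it holds without localizing.

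\textbf{Conclusion.} Every henselian valuation ring over $A$ is a filtered union of henselian valuation rings of finite rank over $A$. Indeed, intersect it with the finitely generated extensions of the fraction field of the image of $A$, and henselize. The ranks are finite because $d<\infty$. Now consider the finitary cdh sheaves $S\mapsto G_m(T\times S)$ on $Y$-schemes. Their $12$-fold transition maps vanish on homotopy groups at all henselian valuation rings, and (F4) finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{suff}.}

\begin{proof}
\textbf{Full faithfulness.} By Proposition \ref{uniform}, error towers of type (a) have limit zero. So $\Gamma(T',E)\cong H_\infty(T',\Phi E)$ for all $T'\to T$ and all $E$. By (F1), this gives $E\cong\Psi\Phi E$.

Call $M\in\D(T)$ \emph{acyclic} if $\Psi M=0$. Equivalently, $H_\infty(T',M(n))=0$ for all smooth affine $T'\to T$ and all $n$. It remains to prove that acyclic objects vanish.

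\textbf{Continuity.} Put $F_a=\fib(H_\infty\to H_a)=\lim_b\fib(H_b\to H_a)$. Apply Proposition \ref{uniform} to towers of type (b). It shows that $F_{a+e}\to F_a$ is zero on both outer terms of the Milnor sequence. So $F_{a+2e}\to F_a$ is zero on homotopy groups. Taking $a=0$ and $a=2e$ gives
\[ \pi_*H_\infty\cong\op{im}(\pi_*H_{4e}\to\pi_*H_{2e}). \]
Therefore $H_\infty(T',M)$ is finitary in $T'$ and commutes with filtered colimits in $M$. Hence acyclicity is preserved by $M\mapsto M_\ell$. It also passes from the terms of a cofiltered system with affine transition maps to its limit, because smooth affine schemes descend to a finite stage. It is clearly preserved by smooth pullback.

\textbf{Schemes over a field.} Suppose that $T\to Y$ factors through a field $K$, and let $M$ be acyclic. To prove $M=0$ we may assume that $M=M_\ell$. Acyclicity is preserved by finite separable extensions of $K$.

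Let $g$ be the base change of a purely inseparable extension of degree prime to $\ell$. By (F3), the cofibre $C$ of $M\to g_*g^*M$ satisfies $g^*C=0$. It is also a retract of $g_*g^*C$, so $C=0$. Thus $g_*\Psi g^*M=\Psi M=0$. Since $g_*$ is conservative, $g^*M$ is acyclic.

It follows that $M$ remains acyclic over $K_\ell$. The ultrapower $K^*$ of the previous proof is separable over $K_\ell$, hence a filtered colimit of smooth algebras. So $M$ is acyclic over $K^*$. There $\Phi$ is an equivalence by \eqref{ultra}, so $M$ vanishes over $K^*$. Let $M_0\in\SH(X\times T)$ be the underlying object of $M$. As in Lemma \ref{nu}(2) and (4), pullback to $K^*$ is injective on $\pi_*\Gamma(Z,M_0(n))$ for every smooth affine $Z$ over $X\times T$. Hence $M=0$.

\textbf{The general case.} For $Z$ as above, consider the finitary cdh sheaf $h(S)=\Gamma(Z\times S,M_0(n))$ on $Y$-schemes. By (F4), $M$ vanishes over an affine open subscheme of $Y$ as soon as it vanishes over all its local rings. We prove the vanishing over $\Oo_{Y,y}$ by induction on the height of $y$, which is at most $d$.

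By continuity we may assume that $A$ is local with closed point $y$. By induction, $M$ vanishes over $A[1/a]$ for every $a$ in the maximal ideal. Let $I$ be a finitely generated proper ideal and let $i$ be the corresponding closed immersion. Localization gives $M=i_*i^*M$, so $i^*M$ is acyclic. Passing to the limit over $I$, we find that $M$ is acyclic over $\kappa(y)$, and hence zero there. Finally,
\[ h(A)=\op{colim}_Ih(A/I)=h(\kappa(y))=0 \]
for all $Z$ and $n$. So $M=0$.
\end{proof}

\section{An obstruction to descent}

Throughout this section, $K$ is a complete and nontrivially valued field, $V=\Oo_K$, and $\pi\in V$ satisfies $0<|\pi|<1$. We write $j:\Sp K\to\Sp V$. We fix a smooth affine $K$-scheme $P$ which has a point in some finite unramified extension $K'/K$. Its \emph{index} is the greatest common divisor of the degrees of its closed points. We prove the following.

\begin{theorem}\label{obstruction}
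If the index of $P$ is not one, there is $E\in\SH(K)$ with $E|_P=0$ and $\Gamma_\pi(V,j_!E)\ne0$.
\end{theorem}

\subsection{Milnor K-theory modulo norms.}

For the standard properties of norms and residues in Milnor K-theory we refer to \cite[Chapter 7]{GS}. If $R$ is a finite algebra over a field $F$ and $\beta$ is a symbol of units of $R$, put
\[ N_{R/F}\beta=\sum_{\mathfrak m}\op{length}(R_{\mathfrak m})\,N_{\kappa(\mathfrak m)/F}\,\beta(\mathfrak m). \]
This commutes with arbitrary extensions of $F$.

\begin{notation}
For a field $F\supset K$, let $J_n(F)\subset K^M_n(F)$ be generated by the norms from the finite extensions $F'/F$ with $P(F')\neq\emptyset$. Then $J_*$ is an ideal, stable under norms and extensions of fields. Put
\[ \Kb_n(F)=K_n^M(F)/J_n(F)\qquad(n\ge0). \]
The group $\Kb_0(K)$ is cyclic, and its order is the index of $P$. For a valued field $F$, let $U(F)=\{v:|v-1|<1\}$, and let $U_*(F)\subset K^M_*(F)$ be the ideal that it generates.
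\end{notation}

The ring $K_*^M(F)/U_*(F)$ is the tensor algebra of $F^\times/U(F)$ modulo the elements $a\otimes(1-a)$. The class of such an element in the tensor algebra is locally constant in $a$. Hence this ring does not change when $F$ is replaced by a dense subfield.

If $F$ is a complete extension of $K$, a compositum $FK'$ is unramified over $F$. By Hensel's lemma, every element of $U(F)$ is a norm from it. Therefore
\begin{equation}\label{UJ}
U_*(F)\subset J_*(F)\qquad\text{for complete }F.
\end{equation}

\begin{lemma}\label{symbols}
Let $S$ be smooth over an infinite field, let $S'\to S$ be finite locally free, and let $\beta$ be a symbol of $n$ units on $S'$. Zariski-locally on $S$, there is an integral combination $\gamma$ of symbols of units such that $\gamma(s)=N_{S'_s/F}\beta$ for every field $F$ and every $s\in S(F)$. In particular, if $F$ is valued, the class of this norm modulo $U_n(F)$ is locally constant in $s$.
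\end{lemma}

\begin{proof}
The data define a finite correspondence from $S$ to $\Gm^n$, and hence a class in $H^n(S,\ZZ(n))$. Regard $S$ and $\Sp F$ as essentially smooth over the prime field. The pullback of this class along $s$ is given by the cycle of $S'_s$. Under $H^n(F,\ZZ(n))\cong K_n^M(F)$ it is the stated norm (\cite[Lecture 5]{MVW}). By \cite[Theorem 1.1]{Ker}, the Zariski sheaf $\mathcal H^n(\ZZ(n))$ is the Milnor K-sheaf, so the class is locally a combination of symbols. The last assertion holds because units modulo $U(F)$ are locally constant.
\end{proof}

\begin{lemma}\label{family}
Let $F\supset K$ be a field, $F'/F$ a finite extension, and $z\in(P\times\Gm^n)(F')$. There are a smooth $K$-scheme $S$, a finite free map $S'\to S$, a map $S'\to P\times\Gm^n$, and a point $s\in S(F)$ whose fibre is $(\Sp F',z)$. If $F$ is complete and $F_0\supset K$ is a dense henselian subfield, then $S(F_0)$ is dense in $S(F)$.
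\end{lemma}

\begin{proof}
Choose a \emph{triangular presentation} $F'=F[y_1,\dots,y_k]/(f_1,\dots,f_k)$, where $f_i\in F[y_1,\dots,y_i]$ is monic in $y_i$. Letting the coefficients vary gives an affine space $S_0$ over $K$ and a finite free family $S'_0\to S_0$. Let $S$ be the Weil restriction of $P\times\Gm^n\times S'_0$ along this family. It is smooth over $S_0$ and has the required properties.

For the density, choose \'etale coordinates on $S$. They give a local homeomorphism on $F$-points. An $F$-point with coordinates in $F_0$ is an $F_0$-point, because $F_0$ is separably closed in its completion.
\end{proof}

\subsection{Sheaves on Berkovich spaces.}

Let $T$ be a separated scheme of finite type over a complete extension of $K$. Let $T^\an$ be its Berkovich space, and write $\Hh(x)$ for the completed residue field at $x$. All sheaves and cohomology groups below are taken on the underlying topological spaces.

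\begin{definition}
Let $\G$ be the sheaf of invertible analytic functions modulo those $v$ with $|v-1|<1$ everywhere. Its stalk at $x$ is $\Hh(x)^\times/U(\Hh(x))$. By \eqref{UJ}, a section of $\G^{\otimes n}$ has a value in $\Kb_n(\Hh(x))$ at each point $x$. Let $\Kbs_n$ be the quotient of $\G^{\otimes n}$ by the subsheaf of sections all of whose values are zero.
\end{definition}

These sheaves have pullback maps for all morphisms and all extensions of the ground field. They also have products $\G\otimes\Kbs_n\to\Kbs_{n+1}$.

\begin{lemma}\label{stalk}
The stalk of $\Kbs_n$ at $x$ is $\Kb_n(\Hh(x))$.
\end{lemma}

\begin{proof}
The stalk clearly surjects onto this group. Let $\alpha$ be a germ of $\G^{\otimes n}$ whose value at $x$ is zero. We must show that its values near $x$ are zero.

By Lemmas \ref{symbols} and \ref{family}, we can write $\alpha(x)\equiv\sum\pm\gamma_i(s_i)$ modulo $U_n$. Here $s_i\in S_i(\Hh(x))$ for smooth affine $K$-schemes $S_i$, and $\gamma_i$ is a combination of symbols on $S_i$ all of whose values lie in $J_n$. The analytic local ring $\Oo_x$ is henselian, and its residue field is a dense henselian subfield of $\Hh(x)$ (\cite[Theorems 2.1.5 and 2.3.3]{Ber93}). So we can move $s_i$, without changing $\gamma_i(s_i)$ modulo $U_n$, to the value at $x$ of some $\sigma_i\in S_i(\Oo_x)$.

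The germ $\alpha-\sum\pm\gamma_i(\sigma_i)$ then vanishes in $K_n^M(\Hh(x))/U_n$. It is therefore a combination of germs containing a factor $a\otimes(1-a)$, where $a$ and $1-a$ are units of $\Oo_x$. The values of such germs, and those of the $\gamma_i(\sigma_i)$, vanish near $x$.
\end{proof}

\subsection{Cohomology of discs and annuli.}

Fix a complete extension $F$ of $K$ and write $\PP=(\PP^1_F)^\an$, with coordinate $t$. This space is a compact tree. It has cohomological dimension one, and its closed connected subsets have no higher cohomology with constant coefficients. The connected components of complements of finite sets form a basis of its topology. We refer to \cite[Chapter 4]{Ber90} for its structure.

The closed points $z$ of the scheme $\PP^1_F$ are the \emph{rigid} points of $\PP$. At any other point $y$, the field $F(t)$ is dense in $\Hh(y)$. For $\Omega\subset\PP$ and $\gamma\in K^M_{n+1}(F(t))$, put
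\[ \Res_\Omega\gamma=\sum_{z\in\Omega\text{ rigid}}N_{F(z)/F}\,\partial_z\gamma\ \in K_n^M(F). \]
Weil reciprocity says that $\Res_\PP=0$.

\begin{lemma}\label{reciprocity}
Let $y$ be a non-rigid point and $\Omega$ a connected component of $\PP-\{y\}$. If $\gamma\in K^M_{n+1}(F(t))$ vanishes in $\Kb_{n+1}(\Hh(y))$, then $\Res_\Omega\gamma\in J_n(F)$.
\end{lemma}

\begin{proof}
By Weil reciprocity we may assume that $\infty\notin\Omega$. Over a completed algebraic closure of $F$, the preimage of $\Omega$ is then a disjoint union of open discs whose boundary points lie above $y$. Write $\Hh=\Hh(y)$.

\textbf{Principal units.} Consider $\{v\}\delta$ with $v\in F(t)^\times$, $|v(y)-1|<1$ and $\delta\in K_n^M(F(t))$. Near the boundary of each of our discs $|v|$ is constant, so $v$ has as many zeros as poles in that disc. Put $v_1=\prod_{z\in\Omega}p_z^{\op{ord}_zv}$, where $p_z$ is the monic minimal polynomial of $z$. Geometrically, $v_1$ is a product of factors $(t-a)/(t-a')$ with $a$ and $a'$ in the same disc. So $|v_1-1|<1$ outside $\Omega$. The function $v_2=v/v_1$ has no poles in $\Omega$ and satisfies $|v_2(y)-1|<1$. By the maximum principle, $|v_2-1|<1$ on $\Omega$. Now
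\[ \Res_\Omega(\{v\}\delta)=\Res_\Omega(\{v_2\}\delta)-\Res_{\PP-\Omega}(\{v_1\}\delta). \]
Every residue on the right has the form $\pm\{v_i(z)\}\partial_z\delta$ with $v_i(z)\in U(F(z))$. By \eqref{UJ}, the sum lies in $J_n(F)$. Hence $\Res_\Omega$ induces a map
\[ K_{n+1}^M(\Hh)/U_{n+1}=K^M_{n+1}(F(t))/U_{n+1}\to\Kb_n(F). \]
We must show that it kills the image of $J_{n+1}(\Hh)$.

\textbf{Norms.} Take a norm of a symbol from a finite extension of $\Hh$ over which $P$ has a point. Apply Lemmas \ref{symbols} and \ref{family} to the henselization of $F(t)$ in $\Hh$. Modulo $U_{n+1}$, our element becomes $N_{R/L}\{b_0,\dots,b_n\}$. Here $L\subset\Hh$ is finite and separable over $F(t)$, and $R$ is a finite $L$-algebra with $P(R)\ne\emptyset$. We have
\[ R\otimes_{F(t)}\Hh=(R\otimes_L\Hh)\times R''. \]

The residue fields of $R$ are the function fields of regular projective curves $C_i$, finite over $\PP^1_F$ and equipped with rational maps to $P$. Let $\Sigma$ be the finite set of points where these maps are undefined. We use weak approximation in the $F(t)$-vector space $R$, for the absolute value $y$ and the places below $\Sigma$. It gives $b'_0\in R^\times$ which takes the value $1$ on $\Sigma$ and is as close as we like to $(b_0,1)\in R\otimes_{F(t)}\Hh$. Put $\beta'=\{b'_0,b_1,\dots,b_n\}$.

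Apply Lemma \ref{symbols} to the $\Hh$-scheme of units of $R\otimes_{F(t)}\Hh$. It shows that $N_{R/F(t)}\beta'$ is congruent to our element modulo $U_{n+1}(\Hh)$. Since norms commute with residues, $\Res_\Omega N_{R/F(t)}\beta'$ is an integral combination of the elements $N_{F(c)/F}\partial_c\beta'$, for closed points $c\in C_i$. If $c\in\Sigma$, then $\partial_c\beta'=0$. Otherwise $P(F(c))\ne\emptyset$. So the sum lies in $J_n(F)$.
\end{proof}

\begin{proposition}\label{line}
Let $r'\le r$ be in $|K^\times|$. Put $D=\{|t|\le r\}$ and $\op{Ann}=\{r'\le|t|\le r\}$. Then for $n\ge0$,
\[ R\Gamma(D,\Kbs_n)=\Kb_n(F),\qquad R\Gamma(\op{Ann},\Kbs_{n+1})=\Kb_{n+1}(F)\oplus\{t\}\cdot\Kb_n(F), \]
where multiplication by $\{t\}$ is injective.
\end{proposition}

\begin{proof}
\textbf{Higher cohomology.} Define a sheaf $\Ks_n$ on $\PP$ by the exact sequence
\begin{equation}\label{gersten}
0\to\Ks_n\to K_n^M(F(t))\xrightarrow{\ \partial\ }\bigoplus_{z\text{ rigid}}i_{z*}K^M_{n-1}(F(z))\to0,
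\end{equation}
whose middle term is a constant sheaf. The kernel of $\partial_z$ is generated by symbols of units at $z$. So there is a map $\Ks_n\to\Kbs_n$, and it is surjective by Lemma \ref{stalk}. Milnor's exact sequence for $F(t)$ gives
\[ H^1(D,\Ks_n)=H^1(\op{Ann},\Ks_n)=0,\qquad H^1(\PP,\Ks_{n+1})\cong K_n^M(F), \]
the last isomorphism being the sum of the norms. As the cohomological dimension is one, $H^1$ is right exact. Thus $\Kbs_n$ has no higher cohomology on $D$ or on $\op{Ann}$.

\textbf{The projective line.} Let $c\in H^1(\PP,\G)$ be the class of $\Oo(1)$. We claim that
\begin{equation}\label{cup}
c\cup-:\Kb_n(F)\to H^1(\PP,\Kbs_{n+1})
\end{equation}
is bijective. It is surjective by the previous step. Let $\mathcal J$ be the kernel of $\Ks_{n+1}\to\Kbs_{n+1}$. For injectivity, we must show that $H^1(\PP,\mathcal J)$ maps into $J_n(F)$.

The sheaf $\mathcal J$ is a quotient of a sum of extensions by zero $\ZZ_W$. There is one summand for each basic open set $W$ and each $\gamma\in K_{n+1}^M(F(t))$ which defines a section of $\mathcal J$ on $W$. As $\PP$ is compact, it suffices to treat one summand. The group $H^1(\PP,\ZZ_W)$ is generated by the boundaries of the characteristic functions of the finitely many components $C$ of $\PP-W$. Map the sequence $0\to\ZZ_W\to\ZZ\to\ZZ_{\PP-W}\to0$ to \eqref{gersten} by means of $\gamma$. The generator belonging to $C$ goes to $\Res_C\gamma$.

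Choose $y$ in the interior of an arc in $W$ which ends at the boundary point of $C$. If $y$ is close enough to that end, the component $\Omega$ of $\PP-\{y\}$ containing $C$ satisfies $\Omega-W=C$. Since $\gamma$ has no residues in $W$, we get $\Res_C\gamma=\Res_\Omega\gamma$. This lies in $J_n(F)$ by Lemma \ref{reciprocity}, which proves the claim.

\textbf{Sections on the disc.} Let $s\in H^0(D,\Kbs_n)$. We show that $s$ is the constant section $s(0)$. To compare their values at a point $x$, we extend scalars to $\Hh(x)$. So it suffices to prove $s(a)=s(0)$ for rational points $a\in D$.

The section $s$ extends to a larger open disc $D'$. The divisors $a$ and $0$ have the same class in $H_c^1(D',\G)$, because $(t-a)/t$ is a principal unit outside $D$. Multiply these two classes by $s$ and map them to $H^1(\PP,\Kbs_{n+1})$. Each class is supported at a rational point, where the germ of $s$ is constant by Lemma \ref{stalk}. We obtain $c\cup s(a)=c\cup s(0)$. Hence $s(a)=s(0)$ by \eqref{cup}.

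\textbf{Sections on the annulus.} Cover $\PP$ by the closed discs $D$ and $\{|t|\ge r'\}$. The Mayer--Vietoris sequence gives
\[ 0\to\Kb_{n+1}(F)\to H^0(\op{Ann},\Kbs_{n+1})\to H^1(\PP,\Kbs_{n+1})\to0. \]
The last map sends $\{t\}\alpha$ to $\pm c\cup\alpha$, and \eqref{cup} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{obstruction}.}

\begin{proof}
Let $T$ be a smooth separated $V$-scheme of finite presentation. Let $T_\eta\subset T_K^\an$ be the compact set of points $x$ for which $\Sp\Hh(x)\to T$ extends to $\Sp\Oo_{\Hh(x)}$. Define presheaves of spectra
\[ \mathbf E_n(T)=R\Gamma(T_K^\an,\Kbs_n),\qquad\mathbf E'_n(T)=R\Gamma(T_\eta,\Kbs_n). \]
Restriction gives maps $\mathbf E_n\to\mathbf E'_n$.

\textbf{Nisnevich descent.} Let $T'\to T$ be \'etale and an isomorphism over a closed subscheme $Z$ with quasi-compact complement $U$. The analytic map is bijective over $Z_K^\an$, with trivial residue field extensions. It is therefore a local isomorphism at these points (\cite[Theorem 3.4.1]{Ber93}). So cohomology with supports in $Z_K^\an$ is the same on both spaces. This is excision for $\mathbf E_n$.

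By Hensel's lemma, the proper map $T'_\eta\to T_\eta$ is bijective over $T_\eta-U_\eta$, again with trivial residue field extensions. It is thus a homeomorphism over this open set, and it identifies the sheaves by Lemma \ref{stalk}. The fibre of $\mathbf E'_n(T)\to\mathbf E'_n(U)$ is the compactly supported cohomology of $T_\eta-U_\eta$. This gives excision for $\mathbf E'_n$.

\textbf{Homotopy invariance and deloopings.} The fibre of $(T_K\times\A^1)^\an\to T_K^\an$ at $x$ is the affine line over $\Hh(x)$. By Lemma \ref{stalk}, $\Kbs_n$ restricts to the sheaf $\Kbs_n$ of this fibre. Proper base change in topology therefore gives the relative version of Proposition \ref{line}, for discs and annuli over $T_K^\an$ or $T_\eta$.

For $\mathbf E'$ we take $r=r'=1$. For $\mathbf E$ we pass to the limit as $r\to\infty$ and $r'\to0$. We find that both families are $\A^1$-invariant, and that multiplication by $\{t\}$ gives equivalences
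\[ \mathbf E_n(T)\cong\fib\big(\mathbf E_{n+1}(T\times\Gm)\to\mathbf E_{n+1}(T\times\{1\})\big), \]
and likewise for $\mathbf E'$. These maps are defined on sheaves, so they are natural in $T$ and compatible with restriction. We have thus constructed a morphism $\mathbf E\to\mathbf E'$ of $\Gm$-spectra, that is, a morphism in $\SH(V)$.

\textbf{Conclusion.} Put $E=j^*\mathbf E$. The sheaves $\Kbs_n$ vanish on every scheme over $P$, so $E|_P=0$. If $T$ is a $K$-scheme then $T_\eta$ is empty, so $j^*\mathbf E'=0$. By adjunction, the composite $j_!E\to\mathbf E\to\mathbf E'$ is zero. On the other hand, the natural maps identify
\[ \Gamma(K,E)=\Gamma(V,\mathbf E)=\Gamma(V,\mathbf E')=\Kb_0(K)\ne0. \]
So $\Gamma(V,j_!E)\to\Gamma(K,E)$ is the zero map to a nonzero spectrum. Its fibre $\Gamma_\pi(V,j_!E)$ is nonzero.
\end{proof}

\section{Descent for $\SHe(\X)$}

We first deduce from Theorem \ref{obstruction} that our condition is necessary. We then treat smooth morphisms and the dimension hypothesis. The last subsection states the complete result.

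\subsection{Necessity of approximate index one.}

\begin{proposition}\label{witness}
Suppose that $A\to B$ does not have approximate index one. Then there are a complete valued field $K$, a map $A\to V=\Oo_K$, an element $\pi\in V$ and an object $\E\in\SH(V)$ with the following properties: $\Gamma_\pi(V,\E)\neq0$, and $\Gamma_\pi(T,\E)=0$ for every affine scheme $T$ over $B\otimes_AV$.
\end{proposition}

\begin{proof}
There are a complete field $K$, a prime $\ell$ and a test $(b,Q,\ep)$ with no solution of degree prime to $\ell$. Call such a test \emph{bad}. It stays bad over the completion of $K_\ell$, since that field is $\ell$-special and solutions form an open set. So we may assume that $K$ is $\ell$-special.

\textbf{Making the absolute value nontrivial.} Suppose that $K=k$ is trivially valued. The equations $Q_j=0$ have no solution in $k$. An $\ell$-special field is large (\cite{Jar}), and a large field is existentially closed in $k((s))$ (\cite[Proposition 1.1]{Pop}). So there is no solution in $k((s))$ either.

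Let $Q_j^h(x_0,x)$ be the homogenized polynomials. By Greenberg's theorem \cite[Theorem 1]{Gre}, there is an integer $c\ge1$ with the following property. For every $m\ge1$, each zero of the $Q_j^h$ modulo $s^{cm}$ is congruent modulo $s^m$ to a zero in $k[[s]]$.

We claim that $(b,Q,\ep')$ is bad over $k((t))$ for $\ep'=(|t|/2)^c$. An extension of degree prime to $\ell$ has residue field $k$. So it is of the form $k((s))$ as a $k$-algebra, with $|s|\ge|t|$. Let $x$ be a solution in it, and let $a\ge0$ be minimal such that $s^ax$ is integral. Then $|s|^{a+1}\ge|t|/2$, so $(s^a,s^ax)$ is a zero of the $Q^h_j$ modulo $s^{c(a+1)}$. We obtain an exact zero with $x_0\ne0$, a contradiction. Thus we may assume that $K$ is nontrivially valued, and again that it is $\ell$-special. Its residue field $k$ is then infinite.

\textbf{Producing an unramified extension.} Let $K_1$ be the completion of $K(t)$ for the Gauss norm. We claim that the test is bad over $K_1$. Suppose that it has a solution in an extension $L$ of degree prime to $\ell$. Vary the coefficients of a triangular presentation of $L$ and those of the solution. This gives an affine space $S$ over $K$, a finite free map $S'\to S$ of degree $[L:K_1]$, a map $x:S'\to\A^r$, and a point $s\in S(K_1)$.

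Consider the condition that $x$ be a solution at every point of a fibre. It is given by strict upper bounds on the coefficients of the characteristic polynomials of the $x_i$ and the $Q_j(x)$. So we may assume that $s\in S(K(t))$. Now specialize $t$ to an element of $\Oo_K$ outside finitely many residue classes. This preserves the absolute values of those coefficients. The resulting fibre over $K$ has a point of degree prime to $\ell$, a contradiction.

The residue field $k(t)$ of $K_1$ has a separable extension of degree $\ell$. Replace $K$ by $K_1$. Then there is a monic $g\in V[y]$ of degree $\ell$ whose reduction is irreducible and separable. Put $K'=K[y]/(g)$.

\textbf{The variety $P$.} Let $L/K$ have degree prime to $\ell$. By Hensel's lemma, $g$ has no root in the residue field of $L$. Hence
\begin{equation}\label{bounded}
|g(y)|=\max(1,|y|)^\ell\quad\text{and}\quad|y/g(y)|\le1\qquad\text{for all }y\in L.
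\end{equation}
Fix $\pi$ with $0<|\pi|<1$, and choose $m$ with $|\pi|^{-1/m}<1+\ep$ and $|\pi|^m<\ep$. Let $h_a$ run through the polynomials $\pi x_i^m$ and $\pi^{-m}Q_j$. Let $P_0$ be the affine $K$-scheme with coordinates $x_i,y_a$ defined by
\begin{equation}\label{Peq}
y_a=h_a(x)\,g(y_a),\qquad 1-h_a(x)\,g'(y_a)\ \text{ invertible}.
\end{equation}
It is \'etale over $\A^r_K$. By \eqref{bounded}, a point of degree prime to $\ell$ would satisfy $|h_a(x)|\le1$ for all $a$, and so would solve the test. Therefore $\ell$ divides the index of $P=P_0\sqcup\Sp K'$. Let $E$ be given by Theorem \ref{obstruction} and put $\E=j_!E$.

In \eqref{Peq}, replace the $h_a(x)$ by the corresponding elements $\pi b_i^m$ and $0$ of $B_V=B\otimes_AV$. All of them are divisible by $\pi$. So the equations define an \'etale $B_V$-algebra $B'$ with $B'/\pi=B_V/\pi$, and $\Sp B'[1/\pi]$ maps to $P_0$. Hence $\E$ vanishes on $\Sp B'$. For $T$ over $B_V$, Nisnevich excision gives $\Gamma_\pi(T,\E)=\Gamma_\pi(T_{B'},\E)=0$.
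\end{proof}

\begin{proposition}\label{nec}
Let $\X$ be a qcqs algebraic stack and let $\X\to\Sp A$ be of universal descent. Then there is a map $\Sp B\to\X$ such that $A\to B$ has approximate index one.
\end{proposition}

\begin{proof}
Choose a countable atlas as in (F5), and let $\Sp B_n$ be the union of its first $n$ members. The sieve $R$ generated by all the $\Sp B_n$ agrees Nisnevich-locally with the sieve of $\X$. So it is of universal descent.

Suppose that no $A\to B_n$ has approximate index one. Let $(V_n,\pi_n,\E_n)$ be given by Proposition \ref{witness}. Put $S=\Sp\prod_nV_n$ and $\pi=(\pi_n)$. Extend $\E_n$ by zero from the open and closed subscheme $\Sp V_n$ to $S$, and put $h_n=\Gamma_\pi(-,\E_n)$. After shifting $\E_n$, we have $\pi_0h_n(S)\ne0$ for every $n$.

On affine $S$-schemes we have $\bigoplus h_n=\Gamma_\pi(-,\bigoplus\E_n)$. So both $\bigoplus h_n$ and $\prod h_n$ satisfy descent along the pullback of $R$. On each affine member of this sieve, all but finitely many $h_n$ vanish. Hence $\bigoplus h_n(S)\to\prod h_n(S)$ is an equivalence. This is false on $\pi_0$.
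\end{proof}

\subsection{Smooth morphisms.}

We say that $f:\X\to\Y$ has \emph{fibres of index one} if it satisfies the condition on field-valued points in Theorem \ref{introthm}(2).

\begin{remark}\label{fibres}
An index-one cover which is locally of finite type has fibres of index one. Indeed, let $F$ be a field over $\Y$ and let $F\to B$ have approximate index one. A map $\Sp B\to\X_F$ factors through a finitely generated subalgebra of $B$. Apply Definition \ref{maindef} to a presentation of that subalgebra, with the trivial absolute value.
\end{remark}

\begin{proposition}\label{smooth}
For a smooth morphism $f:\X\to\Y$ of arbitrary algebraic stacks, the following are equivalent:
\begin{enumerate}
\item $f$ is of universal descent;
\item $f$ is of descent;
\item $f^*$ is conservative;
\item $f$ has fibres of index one.
\end{enumerate}
\end{proposition}

\begin{proof}
None of the conditions changes if we replace $\X$ by an atlas as in (F5). So we assume that $f$ is representable. Clearly (1) implies (2), and (2) implies (3).

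$(3)\Rightarrow(1)$. Let $f_n$ be the structure maps of the \v Cech nerve, and let $C_f$ be the cofibre of $\op{colim}_nf_{n\#}\one\to\one$. Its formation commutes with base change (\cite[\S4.1]{Cho}), and $f^*C_f=0$. By the smooth projection formula, $f^*E=0$ implies $E\cong C_f\otimes E$. So $f^*$ is conservative if and only if $C_f=0$, and this condition is stable under base change. A smooth morphism with conservative pullback is of descent by the Barr--Beck theorem (\cite[\S2.2]{Kha25}).

$(1)\Rightarrow(4)$. We may assume that $\Y$ is the spectrum of a field and that $\X$ is a disjoint union of affine schemes. Then $0=C_f$ is the filtered colimit of the objects $C_{f_\alpha}$, where $f_\alpha$ runs through the restrictions to finite unions. By compactness, $\one\to C_{f_\alpha}$ is zero for some $\alpha$. This map becomes an equivalence after tensoring with $C_{f_\alpha}$, so $C_{f_\alpha}=0$. Thus $f_\alpha$ is of universal descent. Now apply Proposition \ref{nec} and Remark \ref{fibres}.

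$(4)\Rightarrow(1)$. We may assume that $\Y$ is affine and that $\X$ is a scheme. For $y\in\Y$, choose points of $\X$ in finite extensions $L_i/\kappa(y)$ whose degrees have greatest common divisor one. Lift triangular presentations of the $L_i$ to finite free algebras $R_i$ over the henselization at $y$. The points lift to the $R_i$, because $f$ is smooth and the $R_i$ are henselian. So, on a Nisnevich neighbourhood of $y$, the morphism $f$ is refined by a union of finite free schemes whose ranks have greatest common divisor one. This union is pulled back from a finitely generated ring. There Theorem \ref{suff} applies, by Example \ref{examples}(1).
\end{proof}

\subsection{The dimension hypothesis.}

\begin{example}\label{counter}
There is a finitely presented ring map of approximate index one which is not of descent. For $n\ge1$, put
\[ A_n=\mathbf R[a_0,\dots,a_n,b_0,\dots,b_n]\big/\big(a_0^2+b_0^2,\dots,a_n^2+b_n^2,\ \textstyle\sum a_i-1\big). \]
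Let $A=\prod_nA_n[t]$, with the elements $\pi=(t^{n+1})_n$ and $s=(t^n)_n$. Let
\[ B=A[z]/(\pi z-s)\times A[\sqrt{-1}]. \]
Every map $A\to\Oo_K$ extends to $B$. If it factors through some $A_n[t]$, then some $a_i$ becomes a unit, so $-1$ is a square. Otherwise $\pi^{m-1}$ divides $s^m$ in $\Oo_K$ for all $m$, so $|s|\le|\pi|$.

Let $E$ represent \'etale cohomology with coefficients in $\ZZ/2$, and let $\rho\in H^1(\mathbf R,\ZZ/2)$ be the nonzero class. The complex points of $\Sp A_n$ are a union of affine spaces arranged like the faces of the boundary of a cross-polytope. So they have the homotopy type of $S^n$. By the Hochschild--Serre spectral sequence, $\rho^n$ is nonzero on $A_n$.

Let $\E_n$ be the extension by zero of $E$ from $\Sp A_n[t^{\pm1}]$ to $\Sp A$, and put $h_n=\Gamma_\pi(-,\E_n)$. Homotopy invariance gives $h_n(A)=\Gamma(A_n[t^{\pm1}],E)[-1]$. So $\rho^n$ defines a nonzero class $x_n$ in $h_n(A)$. After shifting $\E_n$, it has degree zero.

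On a scheme over the first factor of $B$, the locus $t=0$ is open and closed in the $n$-th component. So $h_n$ vanishes there, and $h_n(B^{\otimes\bb+1})$ involves only the \v Cech nerve of $A[\sqrt{-1}]$. Its partial totalization $\Tot_{n-1}$ is therefore a module over the cochains of the $(n-1)$-skeleton of $B(\ZZ/2)$. Hence $x_n$ vanishes in it.

It follows that $(x_n)_n$ has zero image in $\lim_m(\prod_n/\bigoplus_n)\Tot_mh_n(B^{\otimes\bb+1})$. Indeed, the map to this limit factors through $(\prod_n/\bigoplus_n)\Tot_{n-1}h_n(B^{\otimes\bb+1})$. If $A\to B$ were of descent, then both $\bigoplus h_n$ and $\prod h_n$ would satisfy descent, and the limit would be $(\prod_n/\bigoplus_n)h_n(A)$. This is impossible, since every $x_n$ is nonzero.
\end{example}

\subsection{The main theorem.}

We can now state the complete result, which contains Theorem \ref{introthm}.

\begin{theorem}\label{final}
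Let $f:\X\to\Y$ be a morphism of prestacks whose base changes to affine schemes are qcqs algebraic stacks.
\begin{enumerate}
\item (Necessity) If $f$ is of universal descent, then $f$ is an index-one cover.
\item (Sufficiency) If $\Y$ is locally finite-dimensional and $f$ is an index-one cover, then $f$ is of universal descent. Without the hypothesis on $\Y$, this fails for a finitely presented morphism of affine schemes.
\item (Proper morphisms) If $\Y$ is locally finite-dimensional and $f$ is proper and representable, then $f$ is of universal descent if and only if it has fibres of index one.
\end{enumerate}
Moreover, a smooth morphism of arbitrary algebraic stacks is of descent if and only if it has fibres of index one, and it is then of universal descent.
\end{theorem}

\begin{proof}
Part (1) is Proposition \ref{nec}. For (2), universal descent can be checked Nisnevich-locally on affine schemes over $\Y$, and it is stable under base change. So we may assume that $\Y=\Sp A$ has finite valuative dimension. The sieve of $f$ then contains a map of approximate index one, and Theorem \ref{suff} applies. The failure in general is Example \ref{counter}.

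In (3), the condition is necessary by (1) and Remark \ref{fibres}. Conversely, over $\Sp A\to\Y$ choose an affine Nisnevich cover $\Sp B$ of the algebraic space $\X_A$. Given $A\to\Oo_K$ and $\ell$, there is a point of $\X_A$ in an extension $L/K$ of degree prime to $\ell$. It extends to $\Oo_L$ by properness, and it lifts to $\Sp B$ because $\Oo_L$ is henselian. So $A\to B$ has approximate index one, and (2) applies.

The last assertion is Proposition \ref{smooth}.
\end{proof}

\begin{remark}
Let $x:X\to\Y$ be a qcqs index-one cover of a locally finite-dimensional algebraic stack, and let $g:\Y'\to\Y$ be a morphism. By Theorem \ref{final}, the symmetric monoidal categories $\SHe(\Y)$ and $\SHe(\Y')$ are the limits over the \v Cech nerves of $x$ and of its base change. The functors $\otimes$ and $g^*$ are computed term by term. So is $g_!$ whenever it is defined, by the base change theorems of \cite{Cho}, \cite{CD} and \cite{Kha25}. The other three operations are their right adjoints. Thus any index-one cover can take the place of an atlas with Nisnevich-local sections in the six functor formalism. By Theorem \ref{final}(1), no other qcqs morphism can do so compatibly with base change.
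\end{remark}

\begin{thebibliography}{EHKSY}
\bibitem[AH]{AH} A. Asok and C. Haesemeyer, \emph{The 0-th stable $\A^1$-homotopy sheaf and quadratic zero cycles}, arXiv:1108.3854.
\bibitem[Ber90]{Ber90} V. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Amer. Math. Soc., 1990.
\bibitem[Ber93]{Ber93} V. Berkovich, \emph{\'Etale cohomology for non-Archimedean analytic spaces}, Publ. Math. IH\'ES 78 (1993).
\bibitem[BM]{BM} B. Bhatt and A. Mathew, \emph{The arc-topology}, Duke Math. J. 170 (2021).
\bibitem[Cho]{Cho} C. Chowdhury, \emph{Motivic homotopy theory of algebraic stacks}, arXiv:2112.15097.
\bibitem[CD]{CD} C. Chowdhury and A. D'Angelo, \emph{Non-representable six-functor formalisms}, arXiv:2409.20382.
\bibitem[Cis]{Cis} D.-C. Cisinski, \emph{Descente par \'eclatements en K-th\'eorie invariante par homotopie}, Ann. of Math. 177 (2013).
\bibitem[DH]{DH} N. Deshmukh and J. Hall, \emph{On the motivic homotopy type of algebraic stacks}, arXiv:2304.10631.
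\bibitem[EHIK1]{EHIK1} E. Elmanto, M. Hoyois, R. Iwasa and S. Kelly, \emph{Cdh descent, cdarc descent, and Milnor excision}, arXiv:2002.11647.
\bibitem[EHIK2]{EHIK2} E. Elmanto, M. Hoyois, R. Iwasa and S. Kelly, \emph{Milnor excision for motivic spectra}, arXiv:2004.12098.
\bibitem[EHKSY]{EHKSY} E. Elmanto, M. Hoyois, A. A. Khan, V. Sosnilo and M. Yakerson, \emph{Motivic infinite loop spaces}, arXiv:1711.05248.
\bibitem[EK]{EK} E. Elmanto and A. A. Khan, \emph{Perfection in motivic homotopy theory}, arXiv:1812.07506.
\bibitem[GS]{GS} P. Gille and T. Szamuely, \emph{Central simple algebras and Galois cohomology}, Cambridge Univ. Press, 2006.
\bibitem[Gre]{Gre} M. J. Greenberg, \emph{Rational points in Henselian discrete valuation rings}, Publ. Math. IH\'ES 31 (1966).
\bibitem[Hoy14]{Hoy14} M. Hoyois, \emph{A quadratic refinement of the Grothendieck--Lefschetz--Verdier trace formula}, Algebr. Geom. Topol. 14 (2014).
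\bibitem[Hoy17]{Hoy17} M. Hoyois, \emph{The six operations in equivariant motivic homotopy theory}, Adv. Math. 305 (2017).
\bibitem[Jar]{Jar} M. Jarden, \emph{On ample fields}, Arch. Math. 80 (2003).
\bibitem[Kel]{Kel} S. Kelly, \emph{Triangulated categories of motives in positive characteristic}, arXiv:1305.5349.
\bibitem[Ker]{Ker} M. Kerz, \emph{The Gersten conjecture for Milnor K-theory}, Invent. Math. 175 (2009).
\bibitem[Kha25]{Kha25} A. A. Khan, \emph{Lisse extensions of weaves}, arXiv:2501.04114.
\bibitem[Kha26]{Kha26} A. A. Khan, \emph{Descendability and descent in topological weaves}, arXiv:2607.07137.
\bibitem[LZ]{LZ} Y. Liu and W. Zheng, \emph{Enhanced six operations and base change theorem for higher Artin stacks}, arXiv:1211.5948.
\bibitem[MVW]{MVW} C. Mazza, V. Voevodsky and C. Weibel, \emph{Lecture notes on motivic cohomology}, Amer. Math. Soc., 2006.
\bibitem[Pop]{Pop} F. Pop, \emph{Embedding problems over large fields}, Ann. of Math. 144 (1996).
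\bibitem[PZ]{PZ} A. Prestel and M. Ziegler, \emph{Model theoretic methods in the theory of topological fields}, J. Reine Angew. Math. 299/300 (1978).
\bibitem[Sch]{Sch} P. Scholze, \emph{Berkovich motives}, arXiv:2412.03382.
\bibitem[Vis]{Vis} A. Vishik, \emph{Isotropic motives}, J. Inst. Math. Jussieu 21 (2022).
\end{thebibliography}

\end{document}
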